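\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Conformal invariants by orthogonal projection]{Conformal invariants of quadratic differentials by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Schippers} E. Schippers attached a conformally invariant module to a quadratic differential and a pair of nested simply connected domains. He showed that it is non-positive, monotonic in the inner domain, and zero exactly when the inner domain is obtained by slitting along trajectories. We give a short proof of this theorem. Once the singularities are cut off, the module is minus the squared distance from a fixed vector in a Hilbert space to a subspace which grows with the inner domain. The argument uses no regularity of the boundary, so the theorem and its equality statement are obtained for arbitrary simply connected domains.
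\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Let $D_1$ be a conformal disk, and let $\alpha$ be a quadratic differential for which $\partial D_1$ is made up of trajectories and carries no poles. Let $D_3\subseteq D_2\subseteq D_1$ be simply connected domains containing all poles of $\alpha$ of order at least two. On the Riemann surface of $\sqrt{\alpha}$, let $q_1$ be the primitive of $\re\sqrt{\alpha}$ which vanishes over $\partial D_1$. Subtracting a harmonic function on the part $\tilde D_2$ lying over $D_2$ gives a function $q_2$ which vanishes over $\partial D_2$. The module introduced in \cite{Schippers} is
\[ m(D_1,D_2,\alpha)=\int_{\partial\tilde D_2}q_1\ast dq_2 . \]
We prove the following statements, which together form the main theorem of that paper.
\begin{enumerate}
\item The module is well defined and conformally invariant (Theorem \ref{th:distance} and Corollary \ref{co:invariance}).
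\item $m(D_1,D_3,\alpha)\leq m(D_1,D_2,\alpha)\leq 0$ (Theorem \ref{th:monotonicity}).
\item When these two modules are finite, their difference is $m(D_2,D_3,\alpha_2)$, where $\alpha_2$ is the quadratic differential induced on $D_2$ (Theorem \ref{th:monotonicity}).
\item $m(D_1,D_2,\alpha)=0$ if and only if $D_1\setminus D_2$ is a network of trajectories of $\alpha$ (Theorem \ref{th:equality}).
\end{enumerate}
They all come from one formula,
\begin{equation}\label{eq:intro}
 m(D_1,D_2,\alpha)=-\operatorname{dist}\big(d\phi,\;dC_c^\infty(\tilde D_2)\big)^2 ,
\end{equation}
in which $\phi$ is $q_1$ with its singularities cut off and the distance is taken in $L^2$.

Two comments on scope are needed. First, in \cite{Schippers} the inner domains are ``simple'', and in particular have piecewise analytic boundary. We assume no regularity, and read the integral as a limit over interior curves. The Appendix checks that this gives the same number for simple domains.

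Second, the integral presupposes that $q_1$ has a single-valued branch over $\overline{D_1}\setminus D_2$ which vanishes over all of $\partial D_1$. This is used throughout \cite{Schippers}. It holds when $D_2$ contains the poles and the zeros of odd order, but it can fail otherwise. We treat every case in which the branch exists, and put $m=-\infty$ in the others. The example in Section \ref{se:example} shows that this value cannot be avoided.

\subsection{Literature and context}
The method originates with Z. Nehari \cite{Nehari}, who derived monotonic domain functionals from the Dirichlet principle. For simply connected domains, his functionals correspond to differentials $(2\partial q)^2$ with $q$ a singular harmonic function. The passage to the double cover, the module, the induced differential and statements (1)--(4) are due to Schippers \cite{Schippers}, whose proof is the only earlier one known to us. The theorem is surveyed by Schippers and W. Staubach \cite{SchippersStaubach}, who ask in their Problem 3.1 for an extension to inner domains bounded by quasicircles. An extension to general domains is outlined without proof in \cite[Remark 3.26]{Schippers}, with Schiffer variation proposed for the equality case. Both extensions are contained in (1)--(4).

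The proof in \cite{Schippers} works on the boundary of $\tilde D_2$. A local study of its arcs and vertices, in the appendix of that paper, gives a convergence and approximation theorem (Theorem 3.18 there) and then finiteness of energy (Lemma 3.21). The sign and the remainder come from two separate computations with Green's identities, each followed by an approximation argument (Theorems 3.22 and 3.23). The remainder also requires a transitivity property of harmonic pairs (Proposition 3.13). Here these steps are replaced by Lemma \ref{le:truncation} and Theorem \ref{th:distance}, each proved in one paragraph or two. Convergence and sign are obtained together, monotonicity is an inclusion of subspaces, and the remainder formula is the composition of two projections.

The tools are classical. Orthogonal projection is the method of H. Weyl \cite{Weyl}, and cutting off a singularity before projecting is the usual way to construct harmonic differentials \cite[Chapter II]{FarkasKra}. The truncation in Lemma \ref{le:truncation} is borrowed from the theory of Sobolev spaces; compare \cite[Theorem 9.17]{Brezis}. When \eqref{eq:intro} is written out as in \eqref{eq:energy} below, it recovers the energy identity in the proof of \cite[Theorem 3.22]{Schippers}. The ``only if'' half of (4) is deduced from that identity along the lines of \cite[Theorem 3.25]{Schippers}. No result of \cite{Schippers} is used in our proofs.

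\section{Quadratic differentials and harmonic pairs}

\subsection{Terminology and the double cover}
We identify the conformal disk $D_1$ with $\disk=\{z:|z|<1\}$, and take closures and boundaries in $\overline{\disk}$. Two identifications differ by a M\"obius transformation, so the choice does not matter.

A \emph{trajectory} of $\alpha=Q(z)dz^2$ is a smooth curve $\gamma$ with $Q(\gamma)\gamma'^2<0$. A \emph{trajectory arc} is a compact arc which, apart from its endpoints, is a trajectory. We call $\alpha$ \emph{admissible} if $Q\not\equiv0$ is meromorphic near $\overline{\disk}$ and
\[ 0\leq z^2Q(z)<\infty \qquad (|z|=1). \]
Equivalently, the unit circle is a finite union of trajectory arcs and carries no poles.

Let $\pi:\tilde D_1\to D_1$ be the two-sheeted Riemann surface of $\sqrt Q$; it consists of two disks if $Q$ is a square. It is branched at the zeros and poles of odd order. A double cover of a disk is determined by its branch points, so this is the adapted cover of \cite{Schippers}. Zeros on the unit circle have even order because $z^2Q\geq0$ there. Hence $\pi$ extends without branching over the circle, and $\tilde D_1$ is the interior of a compact bordered surface. We write $\tilde E=\pi^{-1}(E)$ for $E\subseteq\overline{\disk}$.

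A function or form is \emph{odd} if it changes sign when the sheets are exchanged. The meromorphic form $\beta=\sqrt Q\,dz$ on $\tilde D_1$ is odd. Over a point where $\alpha$ has order $k$, the order of $\beta$ is $k/2$ for even $k$ and $k+1$ for odd $k$. So the poles of $\beta$ lie exactly over the multiple poles of $\alpha$. Away from zeros and poles, the trajectories are the curves along whose lifts $\re\beta$ vanishes.

Throughout, $\alpha$ is admissible, $D_2\subseteq D_1$ is a simply connected domain containing its multiple poles, $F:\disk\to D_2$ is a conformal bijection, and
\[ K=\overline{D_1}\setminus D_2 . \]
We say that $D_1\setminus D_2$ is a \emph{network of trajectories} if $K$ is a finite union of trajectory arcs. Since $D_2$ is simply connected, $K$ is a continuum, that is, a compact connected set with more than one point. The map $\pi:\tilde K\to K$ is open, closed and at most two-to-one, so $\tilde K$ consists of one or two continua.

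\subsection{Harmonic pairs and the induced differential}

\begin{definition}
A \emph{height function} for $(D_1,D_2,\alpha)$ is a harmonic function $q_1$ on $\pi^{-1}(\overline{D_1}\setminus L)$, for some compact $L\subset D_2$, such that $dq_1=\re\beta$ and $q_1=0$ on $\partial\tilde D_1$.
\end{definition}

We may enlarge $L$ to a set $F(\{|\zeta|\leq r\})$. Every component of the domain of $q_1$ then reaches the border, so $q_1$ is unique, and therefore odd. If $D_2$ contains all poles and all zeros of odd order, a height function exists. Indeed, once $L$ contains these points, $\pi^{-1}(\overline{D_1}\setminus L)$ consists of one or two annuli which retract onto the border, and the closed form $\re\beta$ vanishes along the border.

We use Perron's solution of the Dirichlet problem in the following form (\cite[\S22]{Forster}, with the local barriers of \cite[Chapter X, \S4]{Conway}). Let $Y$ be a relatively compact domain with non-empty boundary in a Riemann surface, and suppose that each boundary point lies on a continuum disjoint from $Y$. Then every continuous function on $\partial Y$ has a unique continuous extension to $\overline Y$ which is harmonic in $Y$. This applies to each component of $\tilde D_2$, since $\partial\tilde D_2\subseteq\tilde K$.

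\begin{definition}
Suppose that the height function $q_1$ exists. Let $u$ be the harmonic function on $\tilde D_2$ with boundary values $q_1$, and put
\[ q_2=q_1-u,\qquad \beta_2=\beta-2\partial u . \]
We call $(q_1,q_2)$ the \emph{harmonic pair}. By uniqueness $u$ is odd. Hence $\beta_2$ is odd, and $\beta_2^2=\pi^*\alpha_2$ for a quadratic differential $\alpha_2$ on $D_2$, the \emph{induced differential}.
\end{definition}

Note that $dq_2=\re\beta_2$, and that $q_2$ tends to zero at $\partial\tilde D_2$.

\begin{proposition}\label{pr:induced}
In the coordinate $\zeta=F^{-1}\circ\pi$, the function $q_2$ continues harmonically across $|\zeta|=1$. The differential $\alpha_2$ is admissible for the conformal disk $D_2$ and has the same multiple poles as $\alpha$. Its double cover is $\tilde D_2$, with square root $\beta_2$.
\end{proposition}

\begin{proof}
There are no branch points with $|\zeta|$ close to $1$, so the first claim is the reflection principle. Write $\alpha_2=Q_2(\zeta)d\zeta^2$ and $\zeta=re^{i\theta}$. Then $Q_2=4(\partial q_2/\partial\zeta)^2$ is holomorphic across the unit circle, and on the circle
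\[ \zeta^2Q_2=(\partial_rq_2-i\partial_\theta q_2)^2=(\partial_rq_2)^2\geq0 . \]
If $\beta_2$ were identically zero, $q_2$ would vanish near $\partial\tilde D_2$, and $u$ would continue $q_1$ harmonically to all of $\tilde D_1$. The maximum principle would then give $q_1=0$, whence $\alpha=0$. So $\alpha_2$ is admissible. Being odd, $\beta_2$ takes the two values of $\sqrt{\alpha_2}$ on the two sheets, which identifies the cover. Finally, $\beta_2$ and $\beta$ have the same poles.
\end{proof}

\section{The conformal invariants as distances}

\subsection{Definition of the module and the distance formula}
In a local coordinate $x+iy$ we have $\ast dh=h_x\,dy-h_y\,dx$ and $d\ast dh=\Delta h\,dx\wedge dy$. Put $Y_r=\pi^{-1}F(\{|\zeta|<r\})$.

\begin{definition}\label{de:module}
If the height function exists, the \emph{module} is
\[ m(D_1,D_2,\alpha)=\lim_{r\nearrow1}\int_{\partial Y_r}q_1\ast dq_2 . \]
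Otherwise $m(D_1,D_2,\alpha)=-\infty$.
\end{definition}

We work in the Hilbert space of square integrable real one-forms on $\tilde D_1$, with inner product $(\omega,\eta)=\iint\omega\wedge\ast\eta$. Forms on open subsets are extended by zero. For a domain $D\subseteq D_1$, let $H(D)$ be the closure of $\{dh:h\in C_c^\infty(\tilde D)\}$. Let $P_j$ be the orthogonal projection onto $H(D_j)$.

\begin{lemma}\label{le:truncation}
Let $v$ be a smooth real function on $\tilde D$ which tends to zero at the boundary and is harmonic outside a compact set. Then $dv\in H(D)$.
\end{lemma}

\begin{proof}
Choose a smooth $\tau:\mathbb R\to[0,1]$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $v_n=\int_0^v\tau(nt)\,dt$. Then $v_n$ has compact support, $|v_n|\leq|v|$ and $dv_n=\tau(nv)\,dv$. Integration by parts gives
\[ \iint_{\tilde D}\tau(nv)\,dv\wedge\ast dv=-\iint_{\tilde D}v_n\,d\ast dv\leq\iint_{\tilde D}|v\,d\ast dv|<\infty . \]
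Now $\tau(nv)\to1$ where $v\neq0$, and the set where $v=0$ but $dv\neq0$ is a one-dimensional submanifold, so has zero area. Thus $\|dv\|<\infty$ by Fatou's lemma, and $\|dv_n-dv\|\to0$ by dominated convergence.
\end{proof}

A \emph{smoothing of $q_1$ in $D_2$} is a smooth real function $\phi$ on $\tilde D_1$ which equals $q_1$ outside a compact subset of $\tilde D_2$. One is obtained by multiplying $q_1$ by a smooth function equal to $0$ near $\tilde L$ and to $1$ near $\tilde K$.

\begin{theorem}[Distance formula]\label{th:distance}
Suppose that the height function $q_1$ exists, and let $\phi$ be any smoothing of it in $D_2$. Put $v=\phi-u$ on $\tilde D_2$. Then $dv=P_2d\phi$, the limit in Definition \ref{de:module} exists, and
\begin{equation}\label{eq:distance}
 m(D_1,D_2,\alpha)=\|P_2d\phi\|^2-\|d\phi\|^2=-\|d\phi-P_2d\phi\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Outside a compact subset of $\tilde D_2$ we have $v=q_2$, so $dv\in H(D_2)$ by Lemma \ref{le:truncation}. For $h\in C_c^\infty(\tilde D_2)$,
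\[ (dh,d\phi-dv)=\iint dh\wedge\ast du=-\iint h\,d\ast du=0 . \]
Hence $dv=P_2d\phi$.

Take $r$ so close to $1$ that $\phi=q_1$ outside a compact subset of $Y_r$. Then $d\ast d\phi$ is supported in $Y_r$, where it equals $d\ast dv$. By Stokes' theorem,
\[ \int_{\partial Y_r}q_1\ast dq_2=\int_{\partial Y_r}\phi\ast dv=\iint_{Y_r}d\phi\wedge\ast dv+\iint_{\tilde D_1}\phi\,d\ast d\phi . \]
The last term is $-\|d\phi\|^2$, because $\phi$ is smooth up to $\partial\tilde D_1$ and vanishes there. The term before it tends to $(d\phi,dv)=\|P_2d\phi\|^2$ as $r\nearrow1$.
\end{proof}

Since $d\phi-dv$ equals $du$ on $\tilde D_2$ and $dq_1$ elsewhere, \eqref{eq:distance} can also be written
\begin{equation}\label{eq:energy}
 -m(D_1,D_2,\alpha)=\iint_{\tilde D_2}du\wedge\ast du+\iint_{\tilde K}dq_1\wedge\ast dq_1 .
\end{equation}

\begin{corollary}[Conformal invariance]\label{co:invariance}
The module depends neither on $F$ nor on the sign of $\beta$. If $g:E_1\to D_1$ is a conformal bijection and $E_2=g^{-1}(D_2)$, then
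\[ m(E_1,E_2,g^*\alpha)=m(D_1,D_2,\alpha). \]
\end{corollary}

\begin{proof}
The right side of \eqref{eq:distance} does not involve $F$, and is unchanged when $\phi$ is replaced by $-\phi$. The map $g$ lifts to a conformal bijection of the double covers which matches the square roots. Pull-back by this lift preserves height functions, smoothings, compact supports and the inner product.
\end{proof}

\subsection{The monotonicity theorem}

\begin{theorem}[Monotonicity with remainder]\label{th:monotonicity}
Let $\alpha$ be admissible for $D_1$, and let $D_3\subseteq D_2\subseteq D_1$ be simply connected domains containing its multiple poles. Then
\[ m(D_1,D_3,\alpha)\leq m(D_1,D_2,\alpha)\leq0 . \]
If $m(D_1,D_3,\alpha)$ is finite and $\alpha_2$ is the differential induced on $D_2$, then
\[ m(D_1,D_3,\alpha)-m(D_1,D_2,\alpha)=m(D_2,D_3,\alpha_2). \]
\end{theorem}

\begin{proof}
Every module is non-positive by \eqref{eq:distance}, so we may assume that $(D_1,D_3,\alpha)$ has a height function $q_1$. Let $\phi$ be a smoothing of it in $D_3$. The same $q_1$ and $\phi$ serve for $D_2$. Since $H(D_3)\subseteq H(D_2)$, the first inequality follows from \eqref{eq:distance}.

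By Proposition \ref{pr:induced}, $q_2=q_1-u$ is the height function of $(D_2,D_3,\alpha_2)$, and $v=\phi-u$ is a smoothing of it in $D_3$. Since $dv=P_2d\phi$ and $P_3P_2=P_3$, formula \eqref{eq:distance} gives
\begin{align*}
 m(D_2,D_3,\alpha_2)&=\|P_3dv\|^2-\|dv\|^2=\|P_3d\phi\|^2-\|P_2d\phi\|^2\\
 &=m(D_1,D_3,\alpha)-m(D_1,D_2,\alpha). \qedhere
\end{align*}
\end{proof}

\subsection{The case of equality}

\begin{theorem}\label{th:equality}
We have $m(D_1,D_2,\alpha)=0$ if and only if $D_1\setminus D_2$ is a network of trajectories of $\alpha$. In particular $m(D_1,D_1,\alpha)=0$.
\end{theorem}

\begin{proof}
Suppose that the module is zero. Then $q_1$ exists and both integrals in \eqref{eq:energy} vanish. The zeros of $dq_1=\re\beta$ are isolated, so $K$ has zero area, and therefore $K=\partial D_2$. The function $u$ is locally constant and odd, so $|u|$ descends to a constant function on $D_2$. Hence $|q_1|$ is constant on $\partial\tilde D_2=\tilde K$. As $\tilde K$ contains $\partial\tilde D_1$, the constant is zero.

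Continue $q_1$ across $\partial\tilde D_1$ by reflection. It is harmonic and nowhere locally constant, so its zero set is a locally finite graph with analytic edges. Along these edges $\re\beta$ vanishes, so after subdivision they project to trajectory arcs. A continuum in such a graph is a finite union of subarcs of edges. Since $\tilde K$ consists of one or two continua, $K$ is a finite union of trajectory arcs.

Conversely, suppose that $K$ is such a union. The form $\beta$ is holomorphic near $\tilde K$, and $\re\beta$ vanishes along the finitely many lifted arcs. So each point of $\tilde K$ has a neighbourhood in which $\re\beta$ has a primitive vanishing on $\tilde K$. Fix a Riemannian metric. By compactness there is an $\epsilon>0$ such that every disk of radius $3\epsilon$ centred on $\tilde K$ is such a neighbourhood. These primitives agree wherever the concentric disks of radius $\epsilon$ overlap, and so they define a height function $q_1$ which vanishes on $\tilde K$. Then $u=0$ and $\tilde K$ has zero area, so the module is zero by \eqref{eq:energy}.
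\end{proof}

This completes the proof of statements (1)--(4).

\section{A domain of infinite module}\label{se:example}
The following example explains the convention in Definition \ref{de:module}. For $0<a<1$ let
\[ \alpha=Q(z)dz^2=\frac{(z-a)(1-az)}{z^3}\,dz^2,\qquad \Omega_s=\disk\setminus[s,1)\quad(a\leq s<1). \]
On the unit circle $z^2Q=|1-az|^2$, so $\alpha$ is admissible. Each $\Omega_s$ contains the only pole. Since $Q>0$ on $(a,1)$, we may put $c(t)=\int_t^1\sqrt{Q(x)}\,dx>0$ for $a\leq t<1$. The preimage of $[a,1]$ is an arc with both ends on the border, and the integral of $\re\beta$ along it is $\pm2c(a)\neq0$. Thus $\Omega_a$ has no height function.

For $s>a$ the height function exists, and its values over $t\in[s,1)$ are $\pm c(t)$. Fix $0<\delta<\min(a,1-a)$ and let $s-a<\rho<\delta$. The circle $|z-a|=\rho$ lifts to an arc joining the two points over $a+\rho$. Along this arc $u$ changes by $2c(a+\rho)\geq2c(a+\delta)$ in absolute value. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
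\[ -m(\disk,\Omega_s,\alpha)\geq\int_{s-a}^{\delta}\frac{4c(a+\delta)^2}{2\pi\rho}\,d\rho\longrightarrow\infty\qquad(s\searrow a). \]
Since $\Omega_a\subset\Omega_s$, the only value of $m(\disk,\Omega_a,\alpha)$ compatible with monotonicity is $-\infty$.

\section{Appendix: agreement with the boundary integral}
In \cite[Definition 3.17]{Schippers}, $\partial D_2$ consists of finitely many vertices $p_1,\dots,p_k$ and finitely many disjoint open analytic arcs joining them. The module is defined there as the integral of $q_1\ast dq_2$ over the lifted arcs. Each arc is counted once for each side on which $D_2$ lies, with the orientation and boundary values belonging to that side.

\begin{proposition}
This integral converges absolutely and equals the limit in Definition \ref{de:module}.
\end{proposition}

\begin{proof}
By the reflection principle \cite[Chapter 6, \S1]{Ahlfors}, $F^{-1}$ continues conformally across each arc from each such side, and carries the sides onto finitely many disjoint open arcs of the unit circle. These omit only finitely many points. Otherwise they would omit an interval, at which every cluster value of $F$ is a vertex. Then $\prod_j(F-p_j)$ would tend to zero along that interval, and so vanish identically, which is impossible.

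In the coordinate $\zeta=re^{i\theta}$, the boundary integral and the integral over $\partial Y_r$ are therefore both given by $\int q_1\,r\,\partial_rq_2\,d\theta$, summed over the two sheets, with $r=1$ and $r<1$ respectively. Near $r=1$ the factor $q_1$ is bounded, and it is continuous up to $r=1$ except at finitely many points. By Proposition \ref{pr:induced}, $q_2$ is smooth up to $r=1$. The claim follows by bounded convergence.
\end{proof}

Only boundedness and continuity of the first factor were used. So when $\partial D_3$ is piecewise analytic in $\overline{D_1}$, the same proof identifies the remainder in Theorem \ref{th:monotonicity} with the boundary integral $\int_{\partial\tilde D_3}q_2\ast dq_3$, which is its form in \cite[Theorem 3.23]{Schippers}. By the maximum principle, $q_3$ is the same whether it is induced from $D_1$ or from $D_2$.

\end{document}
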